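\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Proof}{\noindent{\bf Proof}\ \ }

\title{Decoupling and complete integrability of the binary constrained flows of the super AKNS system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit canonical transformation which, on a dense open set, turns the binary constrained flows of the super AKNS system into the corresponding bosonic flows together with constant odd variables. It applies to symmetry constraints of every order and to every superalgebra $osp(1|2m)$. It yields a full set of odd integrals and a closed formula for the general solution in terms of the bosonic one. Liouville integrability follows, whereas the $3N$ integrals on which it was previously based are shown to be dependent.
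\end{abstract}

\section{Introduction}

Nonlinearization of Lax pairs, in its mono \cite{cao} and binary \cite{ma1} forms, produces finite-dimensional Hamiltonian systems from a soliton equation by tying the potentials to $N$ eigenfunctions. For the AKNS hierarchy the resulting systems are well understood. Constraints of higher order are treated in \cite{lima}, and the constrained flows can be solved by separation of variables and Jacobi inversion \cite{mazeng}.

The super AKNS system \cite{go,lz} is attached to the Lie superalgebra $B(0,1)=osp(1|2)$. He, Yu, Zhou and Cheng \cite{hyzc} carried out its binary nonlinearization. They obtained Hamiltonian flows on $\mathbb{R}^{4N|2N}$ and deduced Liouville integrability from a list of $3N$ even integrals. The scheme was then applied to the first implicit constraint \cite{yhh} and to other super hierarchies, for example in \cite{yhmc,yhch,hfz}. Several questions remained. Further implicit constraints were left open in \cite{yhh}. Explicit solutions were asked for in \cite{yhch}, in connection with the super cKdV system. Moreover, Liouville integrability in dimension $2d|2n$ calls for $d$ even and $n$ \emph{odd} independent integrals in involution (see \cite{shander} and \cite[Remark 2]{yhmc}), and the odd integrals proposed in \cite{yhmc} are even ones multiplied by an auxiliary odd constant. In fact the list of \cite{hyzc} satisfies $N$ polynomial identities, as we show in Proposition \ref{dep}. So integrability itself needs a new proof.

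We prove a stronger statement, for every $osp(1|2m)$ and for constraints of every order $p$. The setting of \cite{hyzc} is $m=1$, $p=0$, and that of \cite{yhh} is $m=1$, $p=1$. On a finite cover of a dense open set, \emph{the constrained super system is canonically isomorphic to the product of its bosonic part and a purely odd space on which all flows are trivial}. The isomorphism is a finite explicit sum, so it gives the general solution to all orders in the odd variables. There are as many odd integrals as odd coordinates, twice the number that Liouville integrability requires. These integrals are algebraic, and we prove that no odd rational joint integral exists.

Our tools are moment maps into loop algebras \cite{ahp}, the dressing method \cite{zs}, and a residue calculation of the symplectic form in the spirit of \cite{kp}. Darboux transformations with odd parameters are known for equations of super KdV type, see \cite{xwl}. The odd variables below sit at the zeros of the determinant of the Lax matrix; at the linear level this resembles the description of the Dirac--Higgs bundle in \cite{hitchin}. The Garnier system for $gl(1|1)$, a superalgebra outside our class, is studied in \cite{zeitlin}. As far as we know, the decoupling theorem is new even for $m=1$, $p=0$.

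Section 2 sets up the hierarchy and section 3 its constrained flows. The canonical transformation is constructed in section 4. Section 5 treats the integrals of motion, and section 6 discusses the scope of the results.

\section{Multi-component Super AKNS Hierarchy}

We work over $\mathbb{C}$, with points taking values in an arbitrary Grassmann algebra \cite{dm}. Matrices are multiplied in the usual way, and a variation $\delta$ preserves parity and obeys the ordinary Leibniz rule. A superscript $0$ marks the bosonic part of an object, obtained by setting all odd variables to zero.

Let $J=\left(\begin{smallmatrix}0&I_m\\-I_m&0\end{smallmatrix}\right)$, and put $v^\sharp=v^TJ$ for a column $v$ of length $2m$. Then $(Av)^\sharp=-v^\sharp A$ for $A\in sp(2m)$, and $v^\sharp v=0$ for even $v$. The superalgebra $\g=osp(1|2m)$ consists of the matrices
\[
X=\begin{pmatrix}A&\xi\\-\xi^\sharp&0\end{pmatrix},\qquad A\in sp(2m)\ \text{even},\quad \xi\ \text{odd}.
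\]
The form $\langle X,Y\rangle=\operatorname{Str}XY$ is invariant and nondegenerate. Write $\g=\h\oplus\mm$ for the splitting into diagonal and off-diagonal parts, and fix
\[
E=\diag(\kappa_1,\dots,\kappa_m,-\kappa_1,\dots,-\kappa_m,0)
\]
with distinct entries, so that $\operatorname{ad}E$ is invertible on $\mm$. The spectral problem and its adjoint are
\begin{equation}\label{sp}
\phi_x=M\phi,\qquad \psi_x=-\psi M,\qquad M=\lambda E+U,\quad U\in\mm .
\end{equation}
Here $\phi$ is a column and $\psi$ a row, each with $2m$ even entries followed by one odd entry.

For a Laurent series $Z$ in $\lambda^{-1}$, let $Z_+$ be its polynomial part, $Z_-=Z-Z_+$, and $\res Z$ the coefficient of $\lambda^{-1}$. Put $\mathcal{G}=\exp(\lambda^{-1}\g[[\lambda^{-1}]])$. The formal diagonalization of $\partial_x-M$ \cite{ds} uses only the invertibility of $\operatorname{ad}E$ on $\mm$. It shows that for each $h\in\h$ there is a unique series $Q_h=\sum_{i\ge0}Q_{h,i}\lambda^{-i}$ which is $\mathcal{G}$-conjugate to $h$ and solves $Q_{h,x}=[M,Q_h]$. Its coefficients are differential polynomials in $U$, and $M=(\lambda Q_E)_+$. The time $t=t_{h,l}$, $l\geq0$, is introduced by
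\begin{equation}\label{time}
\phi_t=Z_+\phi,\qquad \psi_t=-\psi Z_+,\qquad Z=\lambda^lQ_h .
\end{equation}
Compatibility of (\ref{sp}) and (\ref{time}) is the hierarchy
\begin{equation}\label{hier}
U_t=[E,Q_{h,l+1}],
\end{equation}
along which $Q_{h',t}=[Z_+,Q_{h'}]$ for all $h'\in\h$. Note that $x=t_{E,1}$.

For $m=1$ we take $\kappa_1=-1$ and write
\begin{equation}\label{m1}
M=\begin{pmatrix}-\lambda&q&\alpha\\ r&\lambda&\beta\\ \beta&-\alpha&0\end{pmatrix},\qquad
X=\begin{pmatrix}a&b&\rho\\ c&-a&\tau\\ \tau&-\rho&0\end{pmatrix},\qquad
\tfrac12\langle X,X\rangle=a^2+bc+2\rho\tau .
\end{equation}
Then (\ref{hier}) with $h=E$ is the super AKNS hierarchy of \cite{hyzc}.

\section{Binary Nonlinearization}

Fix $p,N\ge0$ with $p+N\ge1$, and distinct numbers $\lambda_1,\dots,\lambda_N$. Put
\[
\Pi(\lambda)=\prod_{j=1}^N(\lambda-\lambda_j),\qquad d=2mN+m^2p,\qquad n=N+mp .
\]
Let $\phi_j,\psi_j$ solve (\ref{sp}) and (\ref{time}) at $\lambda=\lambda_j$. Define $R_j\in\g$ and $f_j$ by
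\[
\langle X,R_j\rangle=\psi_jX\phi_j\quad(X\in\g),\qquad f_j=\psi_j\phi_j .
\]
If $G$ is a product of exponentials of elements of $\g$, then replacing $(\phi_j,\psi_j)$ by $(G\phi_j,\psi_jG^{-1})$ changes $R_j$ to $GR_jG^{-1}$. In terms of the even components,
\begin{equation}\label{R0}
R_j^0=\tfrac12\left(\phi_j\psi_j+J\psi_j^T\phi_j^TJ\right),
\end{equation}
which has rank at most two. The symmetry constraint of order $p$ is
\begin{equation}\label{con}
\Big[E,\ Q_{E,p+1}-\sum_{j=1}^NR_j\Big]=0 .
\end{equation}

To write the constrained flows in Hamiltonian form, let
\[
\mathcal{O}=\{P=(\lambda^pWEW^{-1})_+ : W\in\mathcal{G}\}.
\]
Up to a diagonal factor on the right, $W=\exp\sum_iw_i\lambda^{-i}$ with $w_i\in\mm$. The coefficient of $\lambda^{p-i}$ in $P$ is then $[w_i,E]$ plus a polynomial in $w_1,\dots,w_{i-1}$. Hence the $\mm$-parts of these coefficients, $1\le i\le p$, are global coordinates on $\mathcal{O}$. For $p=0$ we have $\mathcal{O}=\{E\}$. For $p\ge1$, taking $W=\exp(w\lambda^{-p})$ shows that $\lambda^pE+X\in\mathcal{O}$ for all $X\in\mm$.

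The phase space is $\mathcal{P}=\{(P,\phi_j,\psi_j)\}\cong\mathbb{C}^{2d|2n}$, with Lax matrix
\begin{equation}\label{L}
L(\lambda)=P(\lambda)+\sum_{j=1}^N\frac{R_j}{\lambda-\lambda_j}.
\end{equation}
For commuting variations $\delta,\delta'$ set
\begin{equation}\label{form}
\vartheta(\delta)=\sum_j\psi_j\,\delta\phi_j-\res\langle\lambda^pE,W^{-1}\delta W\rangle,\qquad
\omega(\delta,\delta')=\delta'\vartheta(\delta)-\delta\vartheta(\delta').
\end{equation}
The last term of $\vartheta$ contributes $-\res\langle P,[\delta W\,W^{-1},\delta'W\,W^{-1}]\rangle$ to $\omega$. This is the Kirillov form of the coadjoint orbit $\mathcal{O}$ of $\mathcal{G}$, so $\omega$ is a symplectic form on $\mathcal{P}$. The flow of an even function $H$ is defined by $\omega(\partial_t,\delta')=\delta'H$, and $f_t=\{f,H\}$. For $m=1$, $p=0$ this is the Hamiltonian structure of \cite{hyzc}. If $\delta\phi_j=Z_j\phi_j$, $\delta\psi_j=-\psi_jZ_j$ and $\delta W=Z_\infty W$, with $\g$-valued $Z_j$ and $Z_\infty$, then (\ref{form}) gives
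\begin{equation}\label{moment}
\omega(\delta,\delta')=\sum_j\langle Z_j,\delta'R_j\rangle-\res\langle Z_\infty,\delta'P\rangle .
\end{equation}

At infinity $W^{-1}LW=\lambda^pE+O(\lambda^{-1})$. Removing the off-diagonal terms order by order, we get
\[
L=V\Delta V^{-1},\qquad V\in\mathcal{G},\qquad \Delta\in\lambda^pE+\lambda^{-1}\h[[\lambda^{-1}]].
\]
Here $\Delta$ is unique, and $V$ is unique up to a diagonal factor on the right. Define polynomial functions on $\mathcal{P}$ by
\begin{equation}\label{H}
H_{h,l}=\res\lambda^l\langle h,\Delta\rangle,\qquad h\in\h,\quad l\ge0 .
\end{equation}

\begin{Proposition}\label{ham}
The functions $H_{h,l}$ and $f_j$ are in involution. Under the constraint (\ref{con}), the $t_{h,l}$-flow is the Hamiltonian flow of $H_{h,l}$, with $P=(\lambda^pQ_E)_+$. It has the Lax form $L_t=[Z_+,L]$.
\end{Proposition}

\Proof Define $Q_h=VhV^{-1}$ and $Z=\lambda^lQ_h$ on $\mathcal{P}$. Since $[Z,L]=0$,
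\[
\delta'H_{h,l}=\res\langle Z,\delta'L\rangle=\sum_j\langle Z_+(\lambda_j),\delta'R_j\rangle+\res\langle Z_-,\delta'P\rangle .
\]
By (\ref{moment}), the flow of $H_{h,l}$ consists of (\ref{time}) at each $\lambda_j$ together with $P_t=-[Z_-,P]_+=[Z_+,L]_+$. Thus $L_t=[Z_+,L]$, or equivalently
\[
\Delta_t+[V^{-1}V_t-V^{-1}Z_+V,\Delta]=0 .
\]
It follows that $\Delta_t=0$ and that $V^{-1}V_t-V^{-1}Z_+V$ is diagonal. So the $H_{h,l}$ commute, and $Q_{h',t}=[Z_+,Q_{h'}]$. The flow of $f_j$ rescales $\phi_j$ and $\psi_j$ oppositely, and preserves $L$ and all $f_i$.

Put $U=Q_{E,1}$. The case $t=t_{E,1}$ shows that the $Q_h$ are the series of section 2, and the coefficient of $\lambda^{-1}$ in $Q_{E,t}=-[Z_-,Q_E]$ is (\ref{hier}). The series $L-\lambda^pQ_E=V(\Delta-\lambda^pE)V^{-1}$ is $O(\lambda^{-1})$, and its coefficient of $\lambda^{-1}$ is diagonal. This gives $P=(\lambda^pQ_E)_+$ and (\ref{con}).

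Conversely, take a solution of (\ref{sp})--(\ref{hier}) and form $L$ with $P=(\lambda^pQ_E)_+$. Then $L_x-[M,L]$ equals the left side of (\ref{con}). Under the constraint, $VhV^{-1}$ therefore solves the equation defining $Q_h$, and so equals $Q_h$. Finally $Q_{E,t}=-[Z_-,Q_E]$ gives $P_t=-[Z_-,P]_+$. $\Box$

\medskip
For $m=1$ put $F(\lambda)=\frac12\langle L,L\rangle$, so that $\Delta=\sqrt F\,E$. When also $p=0$, the coefficients of $F=1+\sum_{i\ge1}F_i\lambda^{-i}$ are the Hamiltonians of \cite{hyzc}. They are polynomials in the $H_{E,l}$, so all results below apply to their flows. Proposition 1 of \cite{hyzc} asserts that $f_1,\dots,f_N,F_1,\dots,F_{2N}$ are functionally independent. Its proof excludes only linear relations with constant coefficients among the gradients, and the assertion fails.

\begin{Proposition}\label{dep}
Let $m=1$, $p=0$. Every $F_i$ with $i>N$ is a linear combination, with constant coefficients, of $F_1,\dots,F_N$ and $f_1^2,\dots,f_N^2$. For example, $F_2=\lambda_1F_1+\frac14f_1^2$ when $N=1$.
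\end{Proposition}

\Proof Omitting $j$ and letting subscripts denote components, the entries of $R_j$ are
\[
a=\tfrac12(\psi_1\phi_1-\psi_2\phi_2),\qquad b=\psi_2\phi_1,\qquad c=\psi_1\phi_2,
\]
\[
\rho=\tfrac12(\psi_3\phi_1-\psi_2\phi_3),\qquad \tau=\tfrac12(\psi_1\phi_3+\psi_3\phi_2).
\]
With $u=\psi_1\phi_1+\psi_2\phi_2$ we find $a^2+bc=\frac14u^2$ and $2\rho\tau=\frac12u\psi_3\phi_3$. Since $(\psi_3\phi_3)^2=0$,
\begin{equation}\label{cas}
\tfrac12\langle R_j,R_j\rangle=\tfrac14f_j^2 .
\end{equation}
This is the coefficient of the double pole of $F$ at $\lambda_j$. Hence, for $i\geq0$,
\[
\res(\lambda^i\,\Pi F)=\tfrac14\sum_j\lambda_j^i\,\Pi'(\lambda_j)f_j^2 .
\]
The left side is $F_{N+i+1}$ plus a linear combination of $F_1,\dots,F_{N+i}$, and induction on $i$ finishes the proof. $\Box$

\section{Decoupling of the Odd Variables}

We return to general $m$ and $p$. For a point $z$ of the bosonic phase space $\mathcal{P}^0\cong\mathbb{C}^{2d}$, let $S(\lambda)\in sp(2m)$ be its Lax matrix. We also regard $S$ as an element of $\g$ with $\xi=0$. The residues of $S$ have rank at most two, so $\Pi^2\det S$ is a polynomial. Its degree is $2N+2mp=2n$, which is exactly the number of odd coordinates. Let $\mathcal{U}\subset\mathcal{P}^0$ be the set where its roots $e_1,\dots,e_{2n}$ are simple and different from the $\lambda_j$.

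\begin{Proposition}\label{roots}
The set $\mathcal{U}$ is Zariski open, dense and invariant under the bosonic flows. On $\mathcal{U}$ there are vectors $v_k$, unique up to sign, with
\begin{equation}\label{v}
v_kv_k^\sharp=\Res_{\lambda=e_k}S(\lambda)^{-1}.
\end{equation}
They satisfy
\begin{equation}\label{vprop}
S(e_k)v_k=0,\qquad v_k^\sharp S(e_k)=0,\qquad v_k^\sharp S'(e_k)v_k=1 .
\end{equation}
Along a bosonic flow, $e_k$ is constant and $v_{k,t}=Z^0_+(e_k)v_k$.
\end{Proposition}

\Proof Openness is clear, and the Lax equation preserves $\det S$. To see that $\mathcal{U}$ is not empty, let $S$ act on the coordinate plane $(s,m+s)$ by
\begin{equation}\label{ex}
\begin{pmatrix}\kappa_s\lambda^p&\gamma_s/\Pi_s\\ 1/\Pi_s&-\kappa_s\lambda^p\end{pmatrix},\qquad \Pi_1=\Pi,\quad \Pi_s=1\ \ (s\ge2).
\end{equation}
If $p=0$, omit the off-diagonal entries for $s\ge2$. This $S$ comes from a point of $\mathcal{P}^0$, because every element of $sl(2)$ is the traceless part of some $2\times2$ matrix $\phi\psi$. Up to a constant, $\Pi^2\det S$ is the product of $\kappa_s^2\lambda^{2p}\Pi_s^2+\gamma_s$ over the non-diagonal blocks. For generic constants $\gamma_s$ its roots are simple and avoid the $\lambda_j$.

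At a simple zero of $\det S$, the residue of $S^{-1}$ is $\operatorname{adj}S/(\det S)'$, which has rank one. It lies in $sp(2m)$ because $S^{-1}$ does, so it has the form $vv^\sharp$. The identities $S\operatorname{adj}S=(\operatorname{adj}S)S=\det S$ and $(\det S)'=\tr(S'\operatorname{adj}S)$ give (\ref{vprop}). Finally, the Lax equation for $S^{-1}$ gives $(v_kv_k^\sharp)_t=wv_k^\sharp+v_kw^\sharp$ with $w=Z_+^0(e_k)v_k$, whence $v_{k,t}=w$. $\Box$

\medskip
Let $\widetilde{\mathcal{U}}\to\mathcal{U}$ be the finite unramified cover on which an ordering of the $e_k$ and the signs of the $v_k$ are chosen. Introduce odd variables $\eps_1,\dots,\eps_{2n}$, and put
\[
Y_k=\eps_k\begin{pmatrix}0&v_k\\-v_k^\sharp&0\end{pmatrix}\in\g,\qquad
g_k=1+\frac{Y_k}{\lambda-e_k},\qquad g_k^{-1}=1-\frac{Y_k}{\lambda-e_k}.
\]
Our dressing matrix is the finite sum
\begin{equation}\label{T}
T(\lambda)=1+\sum_{s=1}^{2n}\ \sum_{k_1,\dots,k_s\ \mathrm{distinct}}
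\frac{Y_{k_1}Y_{k_2}\cdots Y_{k_s}}{(e_{k_2}-e_{k_1})\cdots(e_{k_s}-e_{k_{s-1}})(\lambda-e_{k_s})}.
\end{equation}

\begin{Proposition}\label{fact}
For each $k$ we have $T=G_kg_k$, where $G_k$ is a product of factors $1+X_l/(\lambda-e_l)$ with $l\ne k$. Here $X_l\in\g$, and all entries of $X_l$ are multiples of $\eps_l$.
\end{Proposition}

\Proof Formula (\ref{T}) is symmetric in the indices, so we may take $k=1$. Define $T^{(0)}=1$ and
\[
T^{(l)}=\Big(1+\frac{X_l}{\lambda-e_l}\Big)T^{(l-1)},\qquad X_l=T^{(l-1)}(e_l)\,Y_l\,T^{(l-1)}(e_l)^{-1}.
\]
Since $X_l^2=0$, each factor equals $\exp(X_l/(\lambda-e_l))$, and $X_l\in\g$ by induction. Also $T^{(1)}=g_1$. Using $\eps_l^2=0$ we get
\[
T^{(l)}g_l^{-1}=T^{(l-1)}+\frac{X_lT^{(l-1)}(\lambda)-T^{(l-1)}(\lambda)Y_l}{\lambda-e_l},
\]
which is regular at $e_l$. The later factors are regular there too, and hence so is $T^{(2n)}g_l^{-1}$. Write $T^{(2n)}=1+\sum_lT_l/(\lambda-e_l)$. The vanishing of the residue of $T^{(2n)}g_l^{-1}$ at $e_l$ reads
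\[
T_l=\Big(1+\sum_{i\ne l}\frac{T_i}{e_l-e_i}\Big)Y_l .
\]
Iterate this equation. Products with a repeated index vanish, so the iteration ends and gives (\ref{T}). Thus $T=T^{(2n)}$. $\Box$

\medskip
In particular, $T$ is a product of exponentials of elements of $\g$. It and its inverse have poles only at the $e_k$, and its expansion at infinity lies in $\mathcal{G}$. For $z=(P^0,\phi_j^0,\psi_j^0)$ we can therefore define $\mathcal{D}:\widetilde{\mathcal{U}}\times\mathbb{C}^{0|2n}\to\mathcal{P}$ by
\begin{equation}\label{D}
P=(TP^0T^{-1})_+,\qquad \phi_j=T(\lambda_j)\phi_j^0,\qquad \psi_j=\psi_j^0\,T(\lambda_j)^{-1}.
\end{equation}

\begin{Proposition}\label{pull}
The Lax matrix at $\mathcal{D}(z,\eps)$ is $L=TST^{-1}$. Moreover,
\begin{equation}\label{pullH}
H_{h,l}\circ\mathcal{D}=H^0_{h,l}(z),\qquad f_j\circ\mathcal{D}=f_j^0(z),
\end{equation}
\begin{equation}\label{pullw}
(\mathcal{D}^*\omega)(\delta,\delta')=\omega^0(\delta,\delta')+2\sum_{k=1}^{2n}\delta\eps_k\,\delta'\eps_k .
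\end{equation}
\end{Proposition}

\Proof By (\ref{vprop}) we have $[Y_k,S(e_k)]=0$. Hence
\begin{equation}\label{loc}
g_kSg_k^{-1}=S+\frac{[Y_k,S]}{\lambda-e_k}
\end{equation}
is regular at $e_k$, and by Proposition \ref{fact} so is $TST^{-1}$. The only finite poles of $TST^{-1}$ are thus simple ones at the $\lambda_j$, with residues $T(\lambda_j)R_j^0T(\lambda_j)^{-1}=R_j$. Its polynomial part is $P$. So $L=TST^{-1}$, and $L$ and $S$ have the same $\Delta$. This gives the first identity in (\ref{pullH}), and the second is immediate from (\ref{D}).

For (\ref{pullw}), choose $W^0$ representing $P^0$, so that $W=TW^0$ represents $P$. Substitution in (\ref{form}) gives
\[
\vartheta(\delta)-\vartheta^0(\delta)=\sum_j\langle R_j^0,(T^{-1}\delta T)(\lambda_j)\rangle-\res\langle\lambda^pW^0E(W^0)^{-1},T^{-1}\delta T\rangle .
\]
Both $T^{-1}\delta T$ and $\lambda^pW^0E(W^0)^{-1}-S$ are $O(\lambda^{-1})$. The right side is therefore the sum of the residues of the rational differential $\langle S,T^{-1}\delta T\rangle d\lambda$ at $\lambda_1,\dots,\lambda_N,\infty$. By the residue theorem,
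\[
\vartheta(\delta)-\vartheta^0(\delta)=-\sum_k\Res_{\lambda=e_k}\langle S,T^{-1}\delta T\rangle .
\]
From $T=G_kg_k$ we have
\[
\langle S,T^{-1}\delta T\rangle=\langle g_kSg_k^{-1},G_k^{-1}\delta G_k\rangle+\langle S,g_k^{-1}\delta g_k\rangle ,
\]
and the first term is regular at $e_k$. For the second, $\eps_k^2=0$ and $v_k^\sharp v_k=0$ give
\[
g_k^{-1}\delta g_k=\delta g_k+\frac{\eps_k\,\delta\eps_k}{(\lambda-e_k)^2}\begin{pmatrix}v_kv_k^\sharp&0\\0&0\end{pmatrix}.
\]
The diagonal blocks of $\delta g_k$ vanish, so $\langle S,\delta g_k\rangle=0$. What remains is $\eps_k\delta\eps_k\,v_k^\sharp S(\lambda)v_k/(\lambda-e_k)^2$, whose residue is $\eps_k\delta\eps_k$ by (\ref{vprop}). Consequently
\[
\vartheta(\delta)=\vartheta^0(\delta)-\sum_k\eps_k\,\delta\eps_k ,
\]
and (\ref{pullw}) follows from (\ref{form}). $\Box$

\medskip
The right side of (\ref{pullw}) is nondegenerate, so the differential of $\mathcal{D}$ is injective. Source and target both have dimension $2d|2n$, hence $\mathcal{D}$ is a local isomorphism. It is unchanged by permutations of the indices $k$ and by the sign changes $(v_k,\eps_k)\mapsto(-v_k,-\eps_k)$. These form a finite group $\Sigma$, which acts freely. At $\eps=0$ the map $\mathcal{D}$ is the covering $\widetilde{\mathcal{U}}\to\mathcal{U}=\widetilde{\mathcal{U}}/\Sigma$. We have proved our main result.

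\begin{Theorem}\label{main}
For all $m$, $p$ and $N$, the map (\ref{D}) is a symplectic isomorphism of $(\widetilde{\mathcal{U}}\times\mathbb{C}^{0|2n})/\Sigma$, with the form (\ref{pullw}), onto the part of $\mathcal{P}$ lying over $\mathcal{U}$. The coordinates of $z$ have their bosonic brackets, and
\begin{equation}\label{br}
\{z,\eps_k\}=0,\qquad \{\eps_k,\eps_l\}=-\tfrac12\delta_{kl}.
\end{equation}
None of the $H_{h,l}$ and $f_j$ depends on $\eps$. Hence the solutions of the constrained super flows over $\mathcal{U}$ are exactly the expressions (\ref{D}) in which $z$ solves the bosonic constrained flows and $\eps_1,\dots,\eps_{2n}$ are odd constants.
\end{Theorem}

Since $Q_E=TQ_E^0T^{-1}$, the corresponding solution of the hierarchy (\ref{hier}) is
\begin{equation}\label{U}
U=U^0+\sum_{s=1}^{2n}\ \sum_{k_1,\dots,k_s\ \mathrm{distinct}}
\frac{[\,Y_{k_1}\cdots Y_{k_s},E\,]}{(e_{k_2}-e_{k_1})\cdots(e_{k_s}-e_{k_{s-1}})}.
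\end{equation}
Once $z$ is known no integration is left, because (\ref{v}) determines the $v_k$ algebraically. For $m=1$ the bosonic system is the binary constrained AKNS flow. With $v_k=(v_{k1},v_{k2})^T$, the terms of (\ref{U}) of degree at most two in $\eps$ are
\[
\alpha=\sum_k\eps_kv_{k1}+\cdots,\qquad q=q^0+4\sum_{k<l}\frac{\eps_k\eps_l\,v_{k1}v_{l1}}{e_k-e_l}+\cdots,
\]
\[
\beta=-\sum_k\eps_kv_{k2}+\cdots,\qquad r=r^0+4\sum_{k<l}\frac{\eps_k\eps_l\,v_{k2}v_{l2}}{e_k-e_l}+\cdots .
\]

\section{Integrals of Motion}

By Theorem \ref{main}, the $\eps_k$ are $2n$ independent odd integrals of all the flows. Inverting $\mathcal{D}$ takes finitely many steps in the odd degree. So the $\eps_k$ are polynomials in the original odd coordinates, with coefficients algebraic in the even ones. For $m=1$ they have a short closed form.

\begin{Proposition}\label{odd}
Let $m=1$, and denote the entries of $L(\lambda)$ by $a,b,c,\rho,\tau$ as in (\ref{m1}). Then $e_1,\dots,e_{2n}$ are the zeros of $F=a^2+bc+2\rho\tau$. Wherever $b(e_k)$ is invertible,
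\begin{equation}\label{eps}
\eps_k=\pm\left.\frac{a\rho+b\tau}{\sqrt{b\,F'}}\right|_{\lambda=e_k}.
\end{equation}
\end{Proposition}

\Proof By Proposition \ref{pull}, $F=-\det S$, which gives the first claim. Consider the function $\theta=(a\rho+b\tau)/\sqrt b$ on $\g$. If $Z\in\g$ has entries $z_a,z_b,z_c,z_\rho,z_\tau$, then the variation $\delta X=[Z,X]$ gives
\[
\delta a=z_bc-z_cb+z_\rho\tau+z_\tau\rho,\qquad \delta b=2z_ab-2z_ba-2z_\rho\rho,
\]
\[
\delta\rho=z_a\rho+z_b\tau-z_\rho a-z_\tau b,\qquad \delta\tau=-z_a\tau+z_c\rho-z_\rho c+z_\tau a .
\]
It follows that
\[
\delta\theta=b^{-3/2}(z_b\rho-z_\rho b)(a^2+bc+2\rho\tau).
\]
So $\theta$ is invariant on the cone $\langle X,X\rangle=0$. (An odd label of the orbits on this cone also appears in super Teichm\"uller theory \cite{pz}.)

Conjugation by one factor of $G_k(e_k)$ agrees with its first order variation, since $\eps_l^2=0$. By (\ref{loc}), $\theta$ therefore takes the same value at $L(e_k)$ as at $S(e_k)+[Y_k,S'(e_k)]$. Now $S^{-1}=S/F$, so (\ref{v}) gives $S(e_k)=F'(e_k)v_kv_k^\sharp$. The latter point of $\g$ thus has
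\[
(a,b)=F'(e_k)v_{k1}v_k^\sharp,\qquad (\rho,\tau)^T=-\eps_kS'(e_k)v_k .
\]
Hence $a\rho+b\tau=-\eps_kF'(e_k)v_{k1}$ and $b=F'(e_k)v_{k1}^2$ there, which proves (\ref{eps}). $\Box$

\medskip
By (\ref{pullH}), the independence of the even integrals is a purely bosonic question.

\begin{Proposition}\label{ind}
There are $d$ functionally independent functions among the $H^0_{h,l}$.
\end{Proposition}

\Proof Expand $\chi=\det(\mu-S(\lambda))$ in powers of $\mu$ and in partial fractions in $\lambda$. The coefficients are polynomials in the $H^0_{h,l}$, so it is enough to find $d$ independent ones among them. We use twice the fact that polynomials are algebraically independent if their lowest terms for some grading are.

Grade by the degree in the $\phi_j,\psi_j$. The term of degree zero in the polynomial part of $\chi$ is $\det(\mu-P(\lambda))$. For $i=1,2$, the coefficient of $(\lambda-\lambda_j)^{-i}$ has no terms of degree below $2i$, and its term of degree $2i$ is the coefficient of $y^i$ in $\det(\mu-P(\lambda_j)-yR_j)$. For generic $P$, each $P(\lambda_j)$ has distinct eigenvalues. This is clear for $p=0$, and for $p\ge1$ it follows from (\ref{ex}) with all $\Pi_s$ replaced by $1$. The Jacobian matrix of these lowest terms is block triangular in $P,(\phi_1,\psi_1),\dots,(\phi_N,\psi_N)$. So it suffices to prove two statements.

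\smallskip
(a) \emph{For $p\geq1$, the coefficients of $\det(\mu-P(\lambda))$ include $m^2p$ independent functions on $\mathcal{O}^0$.}

We adapt the argument shift method of \cite{mf}. Let $\nu$ be the sum of the simple root vectors of $sp(2m)$, and write
\[
(yE+\nu)^{2i-1}=\sum_{s=0}^{2i-1}y^sX_{is},\qquad 1\le i\le m .
\]
Then $X_{is}\in sp(2m)$ has root height $2i-1-s$, and $[E,X_{i,s-1}]+[\nu,X_{is}]=0$, where $X_{i,-1}=0$. The span of the $X_{is}$ contains the $E^{2i-1}$, hence all of $\h$. It is also stable under $(\operatorname{ad}E)^{-1}\operatorname{ad}\nu$. By $sl(2)$ theory, $\operatorname{ad}\nu$ maps height $l$ onto height $l+1$ for $l\ge0$. The span is therefore a Borel subalgebra, of dimension $m(m+1)$.

At $P=\lambda^pE+\nu\in\mathcal{O}^0$, an arbitrary variation $\delta P$ of degree less than $p$ gives
\[
\delta\tr P^{2i}=2i\sum_s\lambda^{ps}\tr\big(X_{is}\,\delta P(\lambda)\big).
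\]
Different $s$ involve different powers of $\lambda$. So the coefficients of the $\tr P^{2i}$ have rank $m(m+1)p$ on the space of all such $\delta P$. The tangent space of $\mathcal{O}^0$ has codimension $mp$ in that space, and the rank on it is at least $m^2p$.

\smallskip
(b) \emph{If $A\in sp(2m)$ has distinct eigenvalues and $R$ is given by (\ref{R0}), then the coefficients of $y$ and $y^2$ in $\det(\mu-A-yR)$ include $2m$ independent functions of $\phi,\psi$.}

We may take $A$ diagonal, with entries $a_s$ and $a_{s'}=-a_s$, where $s'=m+s$. The two coefficients determine $\tr((\mu-A)^{-1}R)$ and $\tr(((\mu-A)^{-1}R)^2)$. The residues of these at $\mu=a_s$ are $R_{ss}$ and $2K_s$, where
\[
R_{ss}=\tfrac12(u_s-u_{s'}),\qquad K_s=\sum_{i\ne s}\frac{R_{si}R_{is}}{a_s-a_i},\qquad u_i=\psi_i\phi_i .
\]
Here subscripts denote components, $1\le s\le m$ and $1\le i\le 2m$. Grade by the degree in the components with index other than $1$ and $1'$. The lowest term of $K_1$ is $u_1u_{1'}/(2a_1)$, which is independent of $R_{11}$. For $s\ge2$, the lowest term of $K_s$ comes from $i=1,1'$ and involves only the indices $1,1',s,s'$. At $\phi_1=\psi_1=1$, $\phi_{1'}=\psi_{1'}=0$ it equals
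\[
\frac14\Big(\frac{u_s}{a_s-a_1}+\frac{u_{s'}}{a_s+a_1}\Big).
\]
This is independent of $u_s-u_{s'}$ because $a_s\ne0$. The Jacobian matrix is again block triangular, and (b) follows. $\Box$

\medskip
The next result shows that algebraic functions such as (\ref{eps}) cannot be avoided. By a rational function on $\mathcal{P}$ we mean a polynomial in the odd coordinates with coefficients rational in the even ones.

\begin{Proposition}\label{nogo}
Let $G$ be a rational function on $\mathcal{P}$ which commutes with all $H_{h,l}$ and $f_j$. Then $G$ is even. If $m=1$, then
\[
G\circ\mathcal{D}=G_\emptyset+G_{\rm top}\,\eps_1\eps_2\cdots\eps_{2n},
\]
where, near a generic point, $G_\emptyset$ and $G_{\rm top}$ are functions of the $H_{E,l}$.
\end{Proposition}

\Proof Let $h=\diag(I_m,-I_m,0)$. The flow of $H_{h,0}+\sum_jf_j$ is linear. At time $\pi\sqrt{-1}$ it fixes all even coordinates and reverses the sign of all odd ones. It preserves $G$, so $G$ is even.

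Now let $m=1$, and expand $G\circ\mathcal{D}=\sum_\sigma G_\sigma(z)\prod_{k\in\sigma}\eps_k$ over the subsets $\sigma$ of $\{1,\dots,2n\}$. By Theorem \ref{main}, each $G_\sigma$ commutes with the $H^0_{E,l}$. By Proposition \ref{ind}, it is a function of them near a generic point. The quantities $v_{k1}^2=b(e_k)/F'(e_k)$ and $v_{k2}/v_{k1}$ are rational in $z$ and $e_k$, where $a,b,c$ now denote the entries of $S$. Invariance under the sign changes in $\Sigma$ gives
\[
G_\sigma=r_\sigma(z,e_1,\dots,e_{2n})\prod_{k\in\sigma}v_{k1}
\]
with $r_\sigma$ rational.

Suppose that $G_\sigma\ne0$ at a generic point $z$, and fix $F$ and the $f_j$ at their values there. The polynomials $A=\Pi a$, $B=\Pi b$, $C=\Pi c$ satisfy $A^2+BC=\Xi$, where $\Xi=\Pi^2F=\prod_k(\lambda-e_k)$. Write $B=q\prod_{i=1}^{n-1}(\lambda-x_i)$ and $y_i=A(x_i)$. The points $(x_i,y_i)$ lie on the irreducible curve $\Gamma:y^2=\Xi(x)$.

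Conversely, a generic $q$, generic points $(x_i,y_i)\in\Gamma$ and the first components of the $\phi_j$ determine a point of the level set rationally. Indeed, the two top coefficients of $A=-\lambda^n+\cdots$ are fixed by $\deg(\Xi-A^2)\le2n-2$, and the others by interpolation. Then $C=(\Xi-A^2)/B$. The polynomial part of the resulting $S$ lies in $\mathcal{O}^0$ because $\sqrt F=\lambda^p+O(\lambda^{-1})$. The matrices $R_j+\frac12f_j$ are singular by (\ref{cas}), and so factor as $\phi_j\psi_j$.

In these variables $G_\sigma^2$ is a nonzero constant. Hence
\[
q^{|\sigma|}\prod_{i=1}^{n-1}\prod_{k\in\sigma}(x_i-e_k)
\]
is the square of a rational function. Thus $|\sigma|$ is even, which settles the case $n=1$. If $n\ge2$, then $\prod_{k\in\sigma}(x-e_k)$ is a square on $\Gamma$, say $(w_1(x)+w_2(x)y)^2$. This forces $w_1w_2=0$. So the product is a square or $\Xi$ times a square in $\mathbb{C}(x)$, and $\sigma$ is empty or the whole set. $\Box$

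\medskip
It remains to select a commuting family. Choose $I_1,\dots,I_d$ among the $H_{h,l}$ as in Proposition \ref{ind}, and put $\zeta_k=\eps_{2k-1}+\sqrt{-1}\,\eps_{2k}$ for $1\le k\le n$. By (\ref{br}), the $\zeta_k$ are in involution with themselves, with each other and with the $I_i$.

Suppose that $E$ and the $\lambda_j$ are real, as in \cite{hyzc}. Then the $I_i$ can be taken real. Near a real point of $\mathcal{U}$, complex conjugation permutes the $\eps_k$ up to sign. So their span has a basis of real functions, with constant brackets. The signature of this bracket is that of the odd part of $\omega$, which is constant on the connected space $\mathbb{R}^{2d}$. At the point $P=\lambda^pE$, $\phi_j=\psi_j=0$, the flow of $H_{E,0}+\sum_jf_j$ preserves $\omega$ and scales the odd coordinates with the nonzero real weights $\pm1$ and $\pm\kappa_s$. The positive and negative weight spaces are isotropic, so the signature is $(n,n)$. A basis of a maximal isotropic subspace then serves as a real replacement for the $\zeta_k$. This completes the proof of the following theorem.

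\begin{Theorem}\label{liou}
For all $m$, $p$ and $N$, the constrained flows on $\mathcal{P}\cong\mathbb{C}^{2d|2n}$ are Liouville integrable. On a finite cover of a dense open set they have $d$ even and $2n$ odd independent integrals $I_i$ and $\eps_k$, and the $d+n$ functions $I_1,\dots,I_d,\zeta_1,\dots,\zeta_n$ are in involution. For real $E$ and $\lambda_j$, such integrals can be chosen real near every point of a dense open subset of $\mathbb{R}^{2d|2n}$.
\end{Theorem}

\section{Conclusions and Discussions}

The odd variables of the binary constrained $osp(1|2m)$ AKNS flows can be separated from the dynamics by the single dressing matrix (\ref{T}). For the system of \cite{hyzc} on $\mathbb{R}^{4N|2N}$ this gives $2N$ even and $2N$ odd independent integrals, where the earlier list contains only $2N$ independent functions. It also gives the general solution (\ref{D}), (\ref{U}). By Proposition \ref{nogo}, the missing odd integrals could not have been found among polynomial or rational functions. The case $m=p=1$ covers the system of \cite{yhh}, after a rescaling of the $\psi_j$. Over $\mathbb{C}$ the results also cover the super Dirac system of \cite{yhmc}, whose spectral matrix is conjugate to one of the form (\ref{sp}).

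The theorem does not describe the locus where zeros of $\det S$ collide or meet a pole, and a confluent version of (\ref{T}) would be needed there. Nor can it hold unchanged for all superalgebras. For $gl(m|1)$, the Hamiltonian $\sum_j\psi_{m+1,j}\phi_{m+1,j}$ is nonzero but has zero bosonic part, so it depends on the odd variables in any coordinates. The nonlinearization of the fully supersymmetric AKNS system \cite{pop}, asked for in \cite{hyzc}, is not addressed here.

\end{document}
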